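\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Volumes and dihedral angles]{Volumes and dihedral angles -- Milnor's continuity conjecture for all convex hyperbolic polytopes of dimension at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Milnor conjectured, and F.~Luo proved, that the volume of a simplex extends continuously to the closure of the space of its dihedral angles. I.~Rivin extended this to certain classes of polytopes. We prove it for every combinatorial type of convex polytope in $\HH^n$, $3\le n\le 6$, with a modulus of continuity which is optimal up to a power of the logarithm. In particular, in these dimensions the volume is always determined by the dihedral angles, and is a monotone function of them. Instead of deforming one polytope into another, we construct a map between them whose Jacobian is essentially at most one.
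\end{abstract}

\maketitle

\section{Introduction}

Fix a combinatorial type of convex polytope, and let $\Omega$ be the set of vectors of dihedral angles of its compact realizations in $\HH^n$. For simplices, Milnor \cite{milnor} conjectured that the volume $V$ extends continuously to $\overline\Omega$. Luo \cite{luo} proved this, and left open the case of other combinatorial types, even in $\HH^3$.

Rivin \cite{rivin1} treated tetrahedra, non-obtuse polyhedra, and ideal and hyperideal polyhedra in $\HH^3$. For $n>3$ he treated those types for which the volume is assumed to be determined by the angles. His sequel \cite{rivin2} considers general polytopes, but replaces the angles by the polar metric, which contains more information unless the polytope is simple. Both papers use the Schl\"afli formula, which controls $V$ along paths of polytopes. For a general type, two polytopes with nearby angles are not known to be joined by a short path.

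It is not even clear that $V$ is a function on $\Omega$. In $\HH^3$ this is a weak form of Stoker's conjecture (see \cite{belletti}), and follows from the recent rigidity theorem of Li and Xiang \cite{lixiang}, which does not address $\partial\Omega$. For $n\ge4$ it has, as far as we know, been open; the Euclidean Stoker conjecture is settled in \cite{wangxie,bi,gtw}. Our result is the following, where $\theta_e$ is the interior dihedral angle at a ridge (a face of codimension two) $e$.

\begin{theorem}\label{main}
Let $3\le n\le6$, and let $P,Q\subset\HH^n$ be compact convex polytopes of the same combinatorial type, with $N$ facets. If $0<\delta\le1/2$ and $\theta_e(Q)\ge\theta_e(P)-\delta$ for every ridge $e$, then
\[
V(Q)\le V(P)+C\,\delta\log^{2n+2}(1/\delta),
\]
where $C$ depends only on $N$.
\end{theorem}

\begin{corollary}
For every combinatorial type in $\HH^n$, $3\le n\le 6$, the volume is a well defined, nonincreasing function on $\Omega$. It extends to $\overline\Omega$ with modulus of continuity $C\delta\log^{2n+2}(1/\delta)$, and so is in $C^{0,\alpha}(\overline\Omega)$ for all $\alpha<1$. The same holds if ideal vertices are allowed, and for truncated hyperideal polytopes of a fixed truncated type.
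\end{corollary}

\begin{proof}
Let $\delta\to0$ for the first assertion, and exchange $P$ and $Q$ for the second. A polytope with ideal vertices is the limit of its homothetic copies in the Klein model. A truncated polytope is a polytope some of whose angles are right.
\end{proof}

\begin{remark}
By the Schl\"afli formula, nothing better than a Lipschitz bound is possible. In $\HH^3$ a logarithm is necessary, since the ideal tetrahedron with angles $\delta,\frac{\pi-\delta}2,\frac{\pi-\delta}2$ has volume asymptotic to $\delta\log(1/\delta)$. Thus the class $C^{0,1}$ in the three-dimensional statements of \cite{rivin1} must be read as $C^{0,\alpha}$, $\alpha<1$, which is what is argued there. We do not determine the best power of the logarithm (for $n\geq4$ one expects none), and we prove nothing for $n\ge7$. The bound $n\le 6$ is used only in Lemma \ref{algebra}.
\end{remark}

Here is an outline. In Section \ref{bodies} we state an existence theorem for maps with small Jacobian, and deduce a volume comparison for smooth convex bodies. In Section \ref{polytopes} we apply it to prove Theorem \ref{main}. Section \ref{degen} contains the estimates which make $C$ independent of the shapes of the polytopes, and Section \ref{jacobian} constructs the maps.

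Comparing volumes through a Jacobian bound is the strategy of Besson, Courtois and Gallot \cite{bcg}, though our maps are different: they minimize a regularized trace norm of the differential. Identity \eqref{yano} below is a version of the teleparallel formula for scalar curvature; that it constrains critical points of the trace norm is known in massive gravity \cite{dmz}. Our potentials are modelled on Gromov's $\mu$-bubbles \cite{gromov}. The smoothing in Lemma \ref{smoothing} follows Brendle \cite{brendle} and Bi \cite{bi}, and the logarithmic cutoff there is Bi's. A dimension restriction similar to ours appears in \cite{bhj}.

\section{Convex bodies}\label{bodies}

We use the hyperboloid model $\HH^n\subset\RR^{n,1}$, and write $p$ for the Klein coordinates. The sum of the singular values of a linear map is denoted by $\|\cdot\|_1$.

Call a smooth function $\chi$ on an open subset of $\HH^n$ \emph{admissible} if $\rho=\nabla^2\chi-\chi I$ is positive definite. Equivalently, $\bar\chi(p)=\sqrt{1-|p|^2}\,\chi$ has positive definite Euclidean Hessian. Such a $\chi$ is the support function of the spacelike hypersurface
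\[
\xi(y)=\nabla\chi-\chi y=(p\cdot\nabla\bar\chi-\bar\chi,\ \nabla\bar\chi),
\]
which has unit normal $y$ and $d\xi=\rho$. The induced metric is $g_\chi(v,v)=|\rho v|^2$; let $d_\chi$ be its distance. The shape operator is $\rho^{-1}$, and hyperbolic volume has density $k=1/\det\rho$ with respect to $g_\chi$.

By the Gauss equation the sectional curvatures of $g_\chi$ are at most $-1/(\rho_1\rho_2)$, where $\rho_1\ge\rho_2\ge\cdots$ are the eigenvalues of $\rho$. Moreover, the sectional curvatures $K_{ij}$ in any orthonormal frame satisfy
\begin{equation}\label{gauss}
-\sum_{i\ne j}\alpha_i\alpha_jK_{ij}\ge n(n-1)(k\,\alpha_1\cdots\alpha_n)^{2/n}\qquad(\alpha_i\ge0).
\end{equation}
Indeed, with $\alpha=\operatorname{diag}(\alpha_i)$, the left side is twice the second symmetric function of the eigenvalues of $\alpha^{1/2}\rho^{-1}\alpha^{1/2}$.

The next theorem is proved in Section \ref{jacobian}. In it, derivatives in $x$ refer to the hyperbolic metric and derivatives in $y$ to $g_\chi$.

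\begin{theorem}\label{jacthm}
Let $3\le n\le6$, and let $\HH^n/\Gamma$ be a closed manifold. Let $\chi(y)$, $\Phi(x)$ and $B(x,y)$ be smooth $\Gamma$-invariant functions of $x,y\in\HH^n$, with $\chi$ admissible. Put $X=\nabla\Phi$ and $Z=-\nabla_yB$, and suppose that
\[
\nabla_y^2B\ge\kappa>0,\qquad|\partial_xZ|\le C,\qquad|Z|\le C(1+d_\chi(x,y)).
\]
Define
\[
h(x,y)=1+\frac{|X|^2-|Z|^2+2\|\partial_xZ\|_1-2\dv X}{n(n-1)}.
\]
Then for each $\varsigma>0$ there is a smooth $\Gamma$-equivariant map $f:\HH^n\to\HH^n$ whose Jacobian with respect to hyperbolic volume satisfies
\[
|\Jac f(x)|\le h_+(x,f(x))^{n/2}+\varsigma .
\]
\end{theorem}

\begin{theorem}\label{compare}
Let $3\le n\le 6$, and let $\chi$ be admissible on the interior $Q^\circ$ of a compact convex set, with $g_\chi$ complete. Let $U$ be a compact subset of an open $g_\chi$-ball $D$. Let $P'\subset\HH^n$ be a smooth compact convex body whose boundary has mean curvature $H$ (the sum of the principal curvatures). Let $\gamma:\partial P'\to Q^\circ\setminus\overline D$ be a smooth map of winding number $\pm1$ about $D$. For $y\in U$ let $\nu_y(x)$ be the initial unit vector of the $g_\chi$-geodesic from $y$ to $\gamma(x)$. If
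\[
\|d\nu_y\|_1<H\quad\text{on }\partial P',\text{ for all }y\in U,
\]
then the hyperbolic volumes satisfy $V(U)\le V(P')$.
\end{theorem}

\begin{proof}
We first change $\chi$ far away. Take a compact convex subset of $Q^\circ$ containing a $g_\chi$-ball which contains $D$ and the image of $\gamma$. Extend $\bar\chi$ from this subset to a function on $\RR^n$ with positive definite Hessian. To do so, cut it off, and add a large multiple of a smooth convex function which vanishes on the subset and has positive definite Hessian outside a slightly larger one. Now take a regularized maximum with $b-a\sqrt{1-|p|^2}$, where $a\gg b\gg1$, and subtract $b$. The new $\chi$ is admissible on $\HH^n$ and constant outside a compact set, and the maps $\nu_y$ are unchanged.

Let $t(x)$ be the distance to $P'$, and $\pi$ the nearest point projection to $\partial P'$. After reflecting $P'$ if necessary, Hopf's degree theorem extends $\gamma$ to a smooth map $\HH^n\setminus P'\to\HH^n\setminus\overline D$ which is $\gamma\circ\pi$ near $\partial P'$ and the identity outside a compact set. Choose a smooth $\varphi\ge0$, supported in $[0,2]$ and strictly increasing on $[0,1]$, and put $\tau=\varphi+\omega\int_0^t\varphi$, with $\omega>0$ small. Since $\Delta t=H$ on $\partial P'$, there is $t_0>0$ such that for $0<t\le t_0$ and $y\in U$
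\begin{equation}\label{collar}
\tau'+\tau\|d\nu_y\|_1\le\varphi'+\varphi\bigl(\omega+(1+\omega)\|d\nu_y\|_1\bigr)\le\varphi'+\varphi\Delta t .
\end{equation}

Take a $g_\chi$-ball $K\supset D$ outside which $\chi$ is constant, $t>2$, and $\gamma$ is the identity, and which contains $\gamma(K\setminus P')$. Cocompact torsion-free lattices exist \cite{borel} and are residually finite, so we can choose $\Gamma$ with the translates of $K$ as far apart as we like. Copy $\chi$, $\gamma$, $\tau(t)$ and $\int_0^t\varphi$ to these translates. Let $\vartheta$ be a smooth even convex function with $\vartheta'(s)=1$ whenever $s$ exceeds half the distance from $U$ to $\partial D$. Set
\[
\Phi=\Lambda\int_0^t\varphi,\qquad B=\Lambda\tau(t)\,\vartheta\bigl(d_\chi(\gamma(x),y)\bigr)+\frac\kappa2d_\chi(x,y)^2 .
\]
In nonpositive curvature the distance is convex, $\frac12d_\chi^2$ has Hessian at least $1$ in $y$, and the inverse of the exponential map is $1$-Lipschitz. So the hypotheses of Theorem \ref{jacthm} hold, with constants independent of $\Gamma$.

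Let $y\in U$, and fix $t_1\in(0,t_0)$ and $\varsigma_1>0$. Suppose first that $x$ lies in no translate of $K$ other than $K$ itself. For $\kappa=0$ we would have $Z=\Lambda\tau\nu_y$ and $|X|=\Lambda\varphi\le|Z|$. Then \eqref{collar} gives $h\le1$ for $t\le t_1$. For $t\ge t_1$ we have $|Z|^2-|X|^2\ge c\Lambda^2$, while the other terms are $O(\Lambda)$, so $h\le-1$ once $\Lambda$ is large. Fix such a $\Lambda$. For small $\kappa>0$ we still have
\[
h\le1+\varsigma_1\ \text{ for }t\le t_1,\qquad h<0\ \text{ for }t\ge t_1;
\]
note that for $x\notin K$ the two terms of $Z$ point in the same direction. Finally, if $x$ lies in another translate of $K$, then $|Z|\ge\kappa d_\chi(x,y)-C$, so $h<0$ if the translates are far enough apart.

The map $f$ of Theorem \ref{jacthm} is at bounded distance from the identity, hence onto. The translates of $f^{-1}(U)$ are disjoint. By the area formula,
\[
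V(U)\le\int_{f^{-1}(U)}|\Jac f|\le(1+\varsigma_1)^{n/2}V\{t\le t_1\}+\varsigma V(\HH^n/\Gamma).
\]
Let $\varsigma$, and then $\varsigma_1$ and $t_1$, tend to $0$.
\end{proof}

\section{Convex polytopes}\label{polytopes}

Let $P,Q,\delta$ be as in Theorem \ref{main}. Since $V(Q)$ is bounded in terms of $N$, we may assume that $\delta$ is small, and in particular that $N\delta\le1/50$. Write $\beta_e=\pi-\theta_e$ and $L=(1-2\delta)^{-N}$, so that $L^2<1+5N\delta$.

The \emph{polar} $Q^*\subset\RR^{n,1}$ is the set of outward unit normals to the supporting hyperplanes of $Q$. It is a sphere made of convex spherical cells $F^*$, one for each proper face $F$. Its vertices are the facet normals $m_1,\dots,m_N$, and the edge $e^*$ has length $\beta_e(Q)$. By a theorem of Charney and Davis \cite{cd} (due to Rivin and Hodgson \cite{rh} for $n=3$), its length metric is CAT(1). Consequently, a map which moves points along the geodesics from a fixed center satisfies the same local Lipschitz bounds as the corresponding map of the round sphere.

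\begin{lemma}\label{contract}
There is an $L$-Lipschitz map $\Psi:Q^*\to Q^*$, homotopic to the identity, such that each path $\Psi(e^*)$ has length at most $L\beta_e(P)$.
\end{lemma}

\begin{proof}
Let $L_1=1/(1-2\delta)$ and $\Psi=\Psi_N\circ\dots\circ\Psi_1$, where $\Psi_i$ is the following map with center $\Psi_{i-1}\cdots\Psi_1(m_i)$. It moves a point at distance $r\le1$ from the center to distance $L_1(r-2\delta)_+$, and fixes the other points. It is $L_1$-Lipschitz and collapses the ball of radius $2\delta$. If $e^*$ starts at $m_i$, its length after $i$ steps is at most
\[
L_1\bigl(L_1^{i-1}\beta_e(Q)-2\delta\bigr)_+\le L_1^i(\beta_e(Q)-\delta)_+\le L_1^i\beta_e(P).\qedhere
\]
\end{proof}

The differential of a Lipschitz map into $Q^*$ is almost everywhere tangent to the open cell containing the image point, so its singular values are defined.

\begin{lemma}\label{smoothing}
There are a smooth convex body $P'\subset P$ with $H>0$, and a Lipschitz map $\iota:\partial P'\to Q^*$ of degree $\pm1$, such that $\|d\iota\|_1\le(1+5N\delta)H$ almost everywhere.
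\end{lemma}

\begin{proof}
We use small parameters $\kappa,r,\lambda$, chosen in this order. Constants may depend on $P$, $Q$ and $\delta$, but not on these parameters.

\emph{The body.} In the Klein model write $P=\{u\le1\}$, where $u=\max\ell_i$ and the $\ell_i$ are linear. Let $E_j$ be the linear spans of the faces of codimension three, and let $d(x)$ be the Euclidean distance to $\bigcup E_j$. Let $u_\lambda$ be the mollification of $u$ by a radial kernel of radius $\lambda$. Put
\[
w=|x|^2+\sum_j\sqrt{\dist(x,E_j)^2+r^4},\qquad W=u_\lambda+\kappa w,\qquad P'=\{W\le1\}.
\]
Then $P'\subset P$. On $\partial P'$ we have $|dW|\le C$, and $dW_x(x)\ge1/2$ by convexity. Since geodesics are straight, the hyperbolic second fundamental form is the restriction of the Euclidean Hessian $D^2W$ to the tangent space, divided by the hyperbolic norm $|dW|$. Thus $H=H_1+H_2$, where $H_1\ge0$ comes from $u_\lambda$ and $H_2$ from $\kappa w$. We claim that
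\begin{equation}\label{h2}
H_2\ge c\kappa/\max(d,r^2).
\end{equation}
If $d(x)$ is not small, use the term $|x|^2$. Otherwise let $x'\in E_j$ be a nearest point, so that $dW_x(x')\ge1/4$. As $E_j$ has codimension two, there is a unit vector $v$ orthogonal to $E_j$ and to $x-x'$. Adding a bounded multiple of $x'$ makes $v$ tangent to $\partial P'$. On the resulting vector the Hessian of the $j$-th summand of $w$ equals $(d^2+r^4)^{-1/2}$, which proves \eqref{h2}.

\emph{The map where $d\ge r^2$.} For small $\lambda$, near each such point of $\partial P'$ we have $du_\lambda=\ell_s:=(1-s)\ell_i+s\ell_j$. Here the facets $i,j$ meet in a ridge $e$, and $s\in[0,1]$ is a nondecreasing function of $\ell_j-\ell_i$. Let $\alpha(s)\in[0,\beta_e(P)]$ be the angle between the outward normals of $\{\ell_i=1\}$ and $\{\ell_s=1\}$. Parametrize $\Psi(e^*)$ at constant speed by $[0,\beta_e(P)]$, starting at $\Psi(m_i)$, and let $m(x)$ be the point with parameter $\alpha(s)$. The speed is at most $L$.

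Let $|\cdot|_T$ denote the hyperbolic norm of a covector restricted to $T\partial P'$. Then
\[
H_1=|ds|_T\,|\ell_j-\ell_i|_T/|dW| .
\]
On the other hand, at any point of $\{\ell_i=\ell_j=1\}$, the number $\alpha'(s)$ is the norm of $\ell_j-\ell_i$ on $\ker\ell_s$, divided by $|\ell_s|$. Where $0<s<1$, the point $x$ is within $O(\kappa+\lambda)$ of this subspace, and $dW=\ell_s+O(\kappa)$. Hence
\begin{equation}\label{h1}
|d\alpha|_T\le(1+C(\kappa+\lambda))H_1 .
\end{equation}

\emph{A fixed map.} Each cell $F^*$ lies in an open hemisphere. So it contains a point $c_F$ having positive inner product with all of $F^*$, namely the direction of the point of its convex hull nearest to $0$. Define $q_0:\partial P\to Q^*$ by sending the barycenter of $F$ to $c_F$, extending linearly over the barycentric subdivision, and normalizing. Moving each $c_F$ into the interior of $F^*$ deforms $q_0$ to a homeomorphism, so $q_0$ has degree $\pm1$. For $x\in F$, and hence for $x$ near $F$, all of $F^*$ is at distance less than $\pi/2$ from $q_0(x)$. Put $q(x)=\Psi(q_0(x/u(x)))$. For small $\lambda$, the distance from $q(x)$ to $m(x)$ is at most $L\pi/2$.

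\emph{Interpolation.} Let $\sigma$ be $0$ for $d\le r^2$, be $1$ for $d\ge r$, and be linear in $\log d$ in between. Let $\iota(x)$ be the point a fraction $\sigma$ of the way from $q(x)$ to $m(x)$. Then $\iota$ is homotopic to $q$. As a function of either endpoint, this point is locally Lipschitz with constant $1/\sin(L\pi/2)\le L$. Summing $|d\iota(v)|$ over an orthonormal basis whose first vector is parallel to $\nabla\alpha$, we get
\begin{align*}
\|d\iota\|_1&\le L^2|d\alpha|_T+C\bigl(|d\sigma|+\mathbf 1_{\{d<r\}}\bigr)\\
&\le L^2|d\alpha|_T+C\,\frac{r+1/|\log r|}{\max(d,r^2)} .
\end{align*}
Since $L^2<1+5N\delta$, the lemma follows from \eqref{h2} and \eqref{h1}.
\end{proof}

The excess $5N\delta$ will be absorbed by negative curvature, using the next result. It is proved in Section \ref{degen}.

\begin{theorem}\label{degenthm}
Let $Q\subset\HH^n$ be a compact convex polytope with $N$ facets, and let $0<\delta\le\delta_0(n,N)$. There are an admissible $\chi$ on a neighborhood of $Q$, compact sets $U\subset U'\subset Q^\circ$, and $R>0$, such that:
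\begin{enumerate}
\item $V(Q\setminus U)\le C(n,N)\,\delta\log^{2n+2}(1/\delta)$;
\item every path of $g_\chi$-length at most $R$ starting in $U$ stays in $U'$;
\item on $U'$ the sectional curvatures of $g_\chi$ are at most $-12N\delta/R^2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\chi,U,U',R$ from Theorem \ref{degenthm}, and $P',\iota$ from Lemma \ref{smoothing}. It is enough to show that $V(U)\le V(P')$.

Write $Q=\{\ell_i\le1\text{ for all }i\}$ in a Klein chart centered in $Q^\circ$. Add $\sum\vartheta(\ell_i)$ to $\bar\chi$, where $\vartheta$ is smooth, convex and bounded on $(-\infty,1)$, vanishes except very near $1$, and has $\vartheta'(1^-)=\infty$. This changes nothing near $U'$. Now $z=\nabla\bar\chi$ is a diffeomorphism $Q^\circ\to\RR^n$, and $g_\chi=|dz|^2-(p\cdot dz)^2$ is complete.

Let $J$ be a normal Jacobi field along a unit speed geodesic from $y\in U$, with $J(0)=0$ and $|J'(0)|=1$. The function $|J|$ is convex, and $|J|''\ge12N\delta\,t/R^2$ for $t\le R$. Therefore
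\begin{equation}\label{jacobi}
|J(t)|\ge(1+6N\delta)(t-R).
\end{equation}

For $m=(m_0,\zeta)\in Q^*$ and $T>0$, let $\gamma_T(m)$ be the point with $z=T\zeta$. It maximizes $T\zeta\cdot p-\bar\chi(p)$, and $m_0=\max_Q\zeta\cdot p$. As $\bar\chi$ is bounded, $\xi(\gamma_T(m))=Tm+O(1)$. Moreover, if $m$ lies in the open cell $F^*$, then $\gamma_T(m)$ approaches the face $F$ as $T\to\infty$. This has two consequences.

First, the $g_\chi$-gradient of $\frac12\langle\xi,\xi\rangle$ has squared length $\langle\xi,\xi\rangle+\chi^2$. So $\sqrt{\langle\xi,\xi\rangle+C}$ is $1$-Lipschitz for $C>\sup\chi^2$, and
\[
d_\chi(y,\gamma_T(m))\ge T-O(1)\qquad(y\in U,\ m\in Q^*).
\]
Second, a vector $\dot m$ tangent to $F^*$ has $\dot m_0=p\cdot\dot\zeta$ for all $p\in F$, so $T^{-1}|d\gamma_T(\dot m)|\to|\dot m|$. The maps $\gamma_T$ are $CT$-Lipschitz. Extend $\iota$ to a neighborhood of $\partial P'$ by nearest point projection. Then $T^{-1}\|d(\gamma_T\circ\iota)\|_1\to\|d\iota\|_1$ boundedly almost everywhere.

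It remains to smooth $\gamma_T\circ\iota$. Let $\mu$ be a smooth probability measure supported near the identity in the isometry group of $\HH^n$. Let $\gamma(x)$ be the center of mass \cite{karcher} of the points $\gamma_T(\iota(gx))$, defined by
\[
\int\exp_{\gamma(x)}^{-1}\gamma_T(\iota(gx))\,d\mu(g)=0 .
\]
The map $\gamma$ is smooth. Differentiate this equation, and use that $\frac12d_\chi^2$ has Hessian at least $1$ and that $\exp^{-1}$ is $1$-Lipschitz. This gives
\[
\|d\gamma\|_1(x)\le\int\|d(\gamma_T\circ\iota)\|_1(gx)\,d\mu(g).
\]
Given $\varsigma>0$, take the support of $\mu$ small and then $T$ large. On $\partial P'$ we obtain
\[
\|d\gamma\|_1\le(1+\varsigma)(1+5N\delta)TH,\qquad d_\chi(\gamma,U)\ge(1-\varsigma)T+R .
\]
Also $\gamma$ is homotopic to $\gamma_T\circ\iota$ outside a fixed ball containing $U$, so it has winding number $\pm1$. By \eqref{jacobi},
\[
\|d\nu_y\|_1\le\frac{(1+\varsigma)(1+5N\delta)}{(1-\varsigma)(1+6N\delta)}\,H<H
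\]
for small $\varsigma$. Theorem \ref{compare} gives $V(U)\le V(P')\le V(P)$.
\end{proof}

\section{Degeneration estimates}\label{degen}

Here we prove Theorem \ref{degenthm}. In this section all constants depend only on $n$ and $N$. With $\chi=-1$ we would have to discard a layer of width about $\sqrt\delta$ along $\partial Q$. To do better, we stretch the metric transversally to a family of flats (totally geodesic subspaces).

Let $\mathcal L_1=\mathcal H_1$ be the set of hyperplanes of the facets of $Q$. For $2\le j\le n$, let $\mathcal L_j$ be the set of flats of codimension $j$ in $\HH^n$ which are intersections of $j$ members of $\mathcal H_{j-1}$. For each of these flats choose $j$ mutually orthogonal hyperplanes containing it, and add them to $\mathcal H_{j-1}$ to form $\mathcal H_j$. The family $\mathcal L=\bigcup\mathcal L_j$ has bounded size. For $L\in\mathcal L$ let $d_L$ be the distance to $L$, and put
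\[
t_L=\tanh d_L,\qquad s_j=\min\bigl(\{1\}\cup\{t_L:\operatorname{codim}L\ge j\}\bigr).
\]
In the Klein chart centered at a point $y$, the flat $L$ is an affine subspace at Euclidean distance $t_L$ from the origin. Let $\Pi_L$ be the orthogonal projection of $T_y\HH^n$ onto its normal space.

For $0<a<1$ define
\[
\chi=-1+\sum_{L\in\mathcal L}\chi_L,\qquad\chi_L=t_L^a\sinh d_L .
\]
Off $L$, the eigenvalues of $\rho_L=\nabla^2\chi_L-\chi_LI$ are
\begin{equation}\label{eigen}
\frac{a(1+a)t_L^{a-1}}{\cosh^3d_L},\qquad\frac{(1+a)t_L^{a-1}}{\cosh d_L},\qquad\frac{a\,t_L^{a+1}}{\cosh d_L},
\end{equation}
on $\nabla d_L$, on the rest of the image of $\Pi_L$, and on $\ker\Pi_L$, respectively. In particular each $\bar\chi_L$ is convex, and $\rho=I+\sum\rho_L\ge I$.

\begin{lemma}\label{harnack}
Off the flats, $\rho_1\rho_2\le C/(s_1s_2)$, and for all $L\in\mathcal L$ and all tangent vectors $v$,
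\[
|d\log t_L(v)|\le Ca^{-n}s_1^{-a}|\rho v| .
\]
\end{lemma}

\begin{proof}
Consider the quadratic form $\mathcal D(v)=|v|^2+\sum_L|\Pi_Lv|^2/t_L^2$. Let $e_j$ be an orthonormal eigenbasis, with eigenvalues $r_j^{-2}$, where $r_1\le\dots\le r_n\le1$. We claim that
\begin{equation}\label{sr}
s_j\le Cr_j .
\end{equation}
Suppose that $s_j/r_j$ is large. The term $|v|^2$, the flats of codimension at least $j$, and the flats with $d_L>1$ together contribute at most $C|v|^2/s_j^2$ to $\mathcal D$. So on $E=\operatorname{span}(e_1,\dots,e_j)$ the remaining flats contribute at least $|v|^2/2r_j^2$. For $j=1$ there are none, which is absurd.

For $j>1$, each remaining $L$ comes with orthogonal hyperplanes in $\mathcal H_{j-1}$. In our chart these have equations $l(v)=b$, with $|l|=1/t_L$ and $|b|\le1$. As $d_L\le1$, we have $|\Pi_Lv|^2/t_L^2\le C\sum l(v)^2$, the sum being over the hyperplanes of $L$. Among all these functionals choose $j$ whose determinant on $E$ is largest in absolute value. By Cramer's rule, on $E$ the others are combinations of these with coefficients in $[-1,1]$. The $j$ chosen hyperplanes thus meet at a point $v\in E$ at which all the functionals are at most $j$ in absolute value. Hence $|v|\le Cr_j<1$. The intersection of these hyperplanes is therefore a flat in $\mathcal L_j$, and \eqref{sr} follows.

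Let $M=\operatorname{diag}(r_j^{a-1})$. Since
\[
|\Pi_Le_j|\le\min(1,t_L/r_j)\le(t_L/r_j)^{1-a},
\]
we get $|\rho e_j|\le Cr_j^{a-1}$ from \eqref{eigen}. That is, $\|\rho M^{-1}\|\le C$. Together with \eqref{sr} this bounds $\rho_1\rho_2$.

Next, \eqref{eigen} and \eqref{sr} give $\rho_j\ge ca\,s_j^{a-1}\ge c'a\,r_j^{a-1}$. So $\det(\rho M^{-1})\ge ca^n$, and consequently $\|M\rho^{-1}\|\le Ca^{-n}$. Finally,
\[
|d\log t_L(v)|\le\mathcal D(v)^{1/2}\le r_1^{-a}|Mv|\le Ca^{-n}s_1^{-a}|\rho v|.\qedhere
\]
\end{proof}

\begin{lemma}\label{badset}
For small $\eta$, the set $Q\cap\{s_1s_2<\eta\}$ has volume at most $C\eta\log^2(1/\eta)$.
\end{lemma}

\begin{proof}
We first discard the long thin parts of $Q$, much as in \cite{rivin1}. Project $Q$ orthogonally to a line through two of its vertices. Consider the section over a point at distance $u$ from the nearest projected vertex. In the Klein chart centered at that point, all vertices lie in two opposite caps of radius $1/\cosh u$, so the section lies in a disk of that radius. Thus the sections with $u\ge\log(1/\eta)$ fill a volume at most $C\eta$. Discard them, for every such line. Since triangles are thin, each point of $Q$ is within bounded distance of one of these lines. So what remains is covered by $C\log(1/\eta)$ unit balls.

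In a unit ball, the set $\{s_1\le b_1,\ s_2\le b_2\}$ has volume at most $Cb_1b_2$. Indeed, in a Klein chart a flat of codimension at least two has a normal orthogonal to any given direction, so this set lies in boundedly many intersections of two orthogonal slabs of widths $Cb_1$ and $Cb_2$. As $s_1\le s_2\le1$, the set $\{s_1s_2<\eta\}$ is covered by $C\log(1/\eta)$ such sets with $b_1b_2=2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenthm}]
Put $a=1/\log(1/\delta)$ and $\eta=C_1\delta a^{-2n}$, with $C_1\ge4$ to be chosen. Let
\[
U=Q\cap\{s_1s_2\ge\eta\},\qquad U'=Q\cap\{s_1s_2\ge\eta/4\}.
\]
Lemma \ref{badset} gives (1). Mollify the convex function $\sum\bar\chi_L$ at a very small scale. Then $\chi$ becomes admissible near $Q$, and Lemma \ref{harnack} remains true near $U'$, with doubled constants. On $U'$ we have $s_1\ge\delta$, so $s_1^{-a}\le e$. Hence each $t_L$ changes by a factor less than $2$ along a path of $g_\chi$-length $R=ca^n$ starting in $U$. This gives (2). On $U'$ the curvature is at most $-c'\eta$, which gives (3) if $C_1$ is large.
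\end{proof}

\section{Jacobian estimates}\label{jacobian}

It remains to prove Theorem \ref{jacthm}. From now on the source carries the hyperbolic metric and the target carries $g_\chi$. Fix $0<\epsilon<1$. For a smooth map $f$ put
\begin{gather*}
A=df,\qquad G=(\epsilon^2+A^*A)^{1/2},\qquad S=A(\epsilon+G)^{-1},\\
\phi=\log\det(\epsilon+G),\qquad R=(\epsilon G^{-1},AG^{-1}).
\end{gather*}
Thus $R$ is an isometric embedding of $T\HH^n$ in $T\HH^n\oplus f^*T\HH^n$, and $RG=(\epsilon I,A)$. Let $\mathbf a=R^*\dv R$, and let $\mathbf n$ be the component of $\dv R$ normal to the image of $R$.

At a given point choose orthonormal frames with $Ae_i=\lambda_ie_i'$ and $\lambda_i\ge0$. Let $f^l_{ij}=f^l_{ji}$ be the components of $\nabla df$, and put $R_i=Re_i$ and
\[
\mu_i=\sqrt{\epsilon^2+\lambda_i^2},\quad c_i=\frac\epsilon{\mu_i},\quad\tau_i=\frac{\lambda_i}{\mu_i},\quad s_i=\frac{\lambda_i}{\epsilon+\mu_i},\quad\alpha_i=\lambda_i\tau_i .
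\]
Note that $\tau_i=(1+c_i)s_i$ and $s_i\tau_i=1-c_i$. The vectors $N_l=(-\tau_le_l,c_le_l')$ form an orthonormal basis of the normal space. Differentiating $A=2\epsilon S+SA^*S$ and $RG=(\epsilon I,A)$, and using the symmetry of $G$, we find
\begin{gather}
\langle(\nabla_iS)e_j,e_l'\rangle=\frac{f^l_{ij}-s_js_lf^j_{il}}{\mu_j+\mu_l},\label{dS}\\
a_{ijl}:=\langle\nabla_iR_j,R_l\rangle=\frac{\tau_lf^l_{ij}-\tau_jf^j_{il}}{\mu_j+\mu_l},\qquad\langle\nabla_iR_j,N_l\rangle=\frac{c_lf^l_{ij}}{\mu_j}.\label{dR}
\end{gather}

Since $R^*R=I$, we have
\[
\sum_i\langle R_i,\nabla_iR_j\rangle-\langle R_j,\dv R\rangle=-2\mathbf a_j .
\]
Taking the divergence and commuting derivatives gives
\begin{equation}\label{yano}
-2\dv\mathbf a=\mathcal Q+\sum_{i\ne j}\bigl(c_ic_j-1-\alpha_i\alpha_jK_{ij}\bigr),
\end{equation}
where $K_{ij}$ is the curvature of the plane $e_i'\wedge e_j'$, and
\[
\mathcal Q=\sum_{i,j}\langle\nabla_iR_j,\nabla_jR_i\rangle-|\mathbf a|^2-|\mathbf n|^2 .
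\]

For a fixed index $j$ we will use the variables
\[
b_i=a_{iij},\quad v_i=\frac{c_jf^j_{ii}}{\mu_i},\quad z_i=\langle(\nabla_iS)e_i,e_j'\rangle,\quad p_i=\frac{c_js_if^i_{ij}}{\mu_i}.
\]
Their sums over $i$ are $\mathbf a_j$, $\mathbf n_j$, $(\dv S)_j$ and $c_j\nabla_j\phi$, respectively. By \eqref{dS} and \eqref{dR},
\begin{equation}\label{relations}
b_j=0,\qquad(1+c_i)z_i=v_i+s_jb_i,\qquad p_i=\tau_jz_i-b_i .
\end{equation}
Summing over $i$, we obtain
\begin{gather}
\mathbf a_j=\tau_j(\dv S)_j-c_j\nabla_j\phi,\label{avec}\\
\mathbf n_j=c_j(\dv S)_j+s_jc_j\nabla_j\phi+\sum_ic_iz_i .\label{nvec}
\end{gather}

\begin{lemma}\label{algebra}
Let $n\le6$ and $c_i\in[0,1]$, and put $\tau_j=\sqrt{1-c_j^2}$ and $s_j=\tau_j/(1+c_j)$. There are absolute constants $c,C>0$ such that \eqref{relations} implies
\begin{multline*}
|b|^2+|v|^2+\sum_{i\ne j}c_ip_i^2-\Bigl(\sum v_i\Bigr)^2\\
\ge c(|b|^2+|v|^2)-C\Bigl(\sum b_i\Bigr)^2-C\Bigl(\sum z_i\Bigr)^2 .
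\end{multline*}
\end{lemma}

\begin{proof}
By adding zero variables we may take $n=6$. By compactness, it suffices to show that the left side is positive when $\sum b_i=\sum z_i=0$ and $(b,v)\ne0$. Let $\omega_i=1/(1+c_i)\in[\frac12,1]$, so that $s_j^2=2\omega_j-1$. Let $\bar\omega$ be the mean of the five $\omega_i$ with $i\ne j$, and put
\[
\Sigma_1=\sum\omega_i,\qquad\Sigma_2=\sum\omega_i^2+s_j^2\sum_{i\ne j}(\omega_i-\bar\omega)^2,\qquad t=\Sigma_1/\Sigma_2 .
\]
The two constraints give
\[
\sum v_i=\sum(1-t\omega_i)v_i-ts_j\sum_{i\ne j}(\omega_i-\bar\omega)b_i ,
\]
and the vector of coefficients on the right has squared length $6-\Sigma_1^2/\Sigma_2$.

The function $\Sigma_1^2-5\Sigma_2$ is strictly concave in each $\omega_i$ separately. Consider a corner of the cube $[\frac12,1]^6$ at which exactly $m$ of the $\omega_i$, $i\ne j$, equal $\frac12$. The value of the function there is
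\[
\frac{m^2-7m+16}4\ \text{ if }\omega_j=\tfrac12,\qquad\frac{(m-3)(m-4)}2\ \text{ if }\omega_j=1 .
\]
Hence $\Sigma_1^2\ge5\Sigma_2$, and $(\sum v_i)^2\le|b|^2+|v|^2$. Equality forces us to be at a corner with $\omega_j=1$ and $m\in\{3,4\}$, with $(v,b)$ a multiple of the vector of coefficients. In that case take $i$ with $c_i=1$. Then $2p_i=v_i-b_i$ is a nonzero multiple of $1-t\bar\omega=1/\Sigma_1$, so the left side is still positive.
\end{proof}

\begin{lemma}\label{coercive}
Let
\[
\mathcal P=\sum_{i,j}a_{iij}^2+\sum_{i,j,l}\frac{c_l^2(f^l_{ij})^2}{\mu_i\mu_j}.
\]
Then $\mathcal Q\ge\mathcal P-|\mathbf a|^2-|\mathbf n|^2$. If $n\le6$, then also
\[
\mathcal Q\ge c\mathcal P-C(|\mathbf a|^2+|\dv S|^2),
\]
with absolute constants.
\end{lemma}

\begin{proof}
By \eqref{dR}, $\sum\langle\nabla_iR_j,\nabla_jR_i\rangle-\mathcal P$ is the sum of $a_{ijl}a_{jil}$ over distinct $i,j,l$. With $x=a_{ijl}$, $y=a_{jli}$, $z=a_{lij}$, the set $\{i,j,l\}$ contributes $-2(xy+yz+zx)$. The symmetry of $\nabla df$ gives
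\[
\mu_i(y+z)+\mu_j(z+x)+\mu_l(x+y)=0 .
\]
If $xy+yz+zx$ were positive, then the pairwise products of $y+z$, $z+x$, $x+y$ would be positive, contradicting this relation. The first inequality follows.

For the second, sum Lemma \ref{algebra} over $j$. The terms $b_i^2$ and $v_i^2$ occur in $\mathcal P$. For $i\ne j$, so does the further term $2c_i^2(f^i_{ij})^2/(\mu_i\mu_j)$, which is at least $2c_ip_i^2$; we use half of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacthm}]
The function $W(A)=\tr G-\epsilon\phi$ has gradient $S$, and by \eqref{dS} its Hessian is positive definite. We look for an equivariant critical point of
\[
\int_{\HH^n/\Gamma}e^{-\Phi}\bigl(W(df)+B(x,f)\bigr),
\]
that is, for a solution of
\begin{equation}\label{EL}
\dv S=SX-Z .
\end{equation}
In Steps 1 and 2, $f$ is any smooth equivariant solution, $D=1+\max d_\chi(x,f(x))$, and constants do not depend on $f$ or $\epsilon$.

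\emph{Step 1: the maximum principle.} Let $w(x,y)$ be a smooth invariant function with bounded first and second derivatives, such that $\epsilon\nabla_y^2w\le\kappa/2$. Put $\psi=\phi-w(x,f(x))$. By \eqref{avec} and \eqref{EL},
\[
\mathbf a=X-R^*Y,\qquad Y=(X+\nabla_xw+\nabla\psi,\ Z+\epsilon\nabla_yw).
\]
Let $\bar c=\max c_i$. At a maximum point of $\psi$ we have $\nabla\psi=0$ and $\nabla^2\psi\le0$. Since $c_i\lambda_i\le\epsilon$ and $\tau_i\le 1$, it follows that
\[
\sum\langle R_i,\nabla_iY\rangle\le\|\partial_xZ\|_1-\frac\kappa2\sum\alpha_i+C(\bar c+\epsilon).
\]
Substituting in \eqref{yano} and using \eqref{gauss}, we get at this point
\begin{multline}\label{maxineq}
\mathcal Q-2\langle\dv R,Y\rangle+\kappa\sum\alpha_i+n(n-1)\Bigl(k\prod\alpha_i\Bigr)^{2/n}\\
\le n(n-1)-2\dv X+2\|\partial_xZ\|_1+C(\bar c+\epsilon).
\end{multline}
Here $|Y|$, $|\mathbf a|$ and $|\dv S|$ are at most $CD$, while $|\dv R|^2\le n\mathcal P$ and $\alpha_i\ge\mu_i-\epsilon$. So Lemma \ref{coercive} gives
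\begin{equation}\label{crude}
\mathcal P+\max\mu_i\le CD^2\quad\text{at a maximum point of }\psi .
\end{equation}
Taking $w=0$, we see that $e^\phi\le CD^{2n}$ everywhere. Therefore
\begin{equation}\label{lip}
|df|\le C\epsilon^{1-n}D^{2n}.
\end{equation}

\emph{Step 2: a bound for $D$.} Test \eqref{EL} with $e^{-\Phi}\nabla_y(1+d_\chi(x,y)^2)^q$, evaluated at $y=f(x)$, where $q\geq1$. The term involving the Hessian in $y$ is nonnegative, since $AS^*\ge0$. The term involving the mixed derivative is $O((1+d_\chi)^{2q-2})$, since $\|S\|\le1$. Also $\langle\nabla_yB,\nabla_y\frac12d_\chi^2\rangle\ge\kappa d_\chi^2-Cd_\chi$. Hence
\[
\int_{\HH^n/\Gamma}\bigl(1+d_\chi(x,f(x))\bigr)^{2q}\le C_q .
\]
By \eqref{lip}, the integrand is at least $(D/2)^{2q}$ on a ball of radius $c\epsilon^{n-1}D^{-2n}$. Thus $D^{2q-2n^2}\le C_q\epsilon^{-n(n-1)}$. As $q$ is arbitrary,
\begin{equation}\label{Dbound}
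D\le C_\omega\epsilon^{-\omega}\quad\text{for every }\omega>0 .
\end{equation}

\emph{Step 3: existence.} Fix $\epsilon$. Let $f_0(x)=\exp_x(-\dv S)$, where $S$ is computed for the identity map and $\exp$ refers to $g_\chi$. The identity solves \eqref{EL} for the data $\Phi_0=0$, $B_0=\frac12d_\chi(f_0(x),y)^2$. Join $(\Phi_0,B_0)$ to $(\Phi,B)$ by a segment. Along it the second variation is positive definite, because $W$ and the potential are strictly convex and the target has negative curvature. So the linearized operator is elliptic and invertible, and the set of parameters for which there is a smooth solution is open.

Steps 1 and 2 give a uniform $C^1$ bound along the segment. By Schauder theory, the set of parameters is closed once we bound $\nabla df$. If there were no bound, rescaling source and target at maxima of $|\nabla df|$ would produce a smooth $f:\RR^n\to\RR^n$ with $df$ bounded, $|\nabla df(0)|=1$, and $\dv S=0$. For this map \eqref{yano} has no curvature terms, and $\mathbf a=-\epsilon G^{-1}\nabla\phi$. By Lemma \ref{coercive},
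\[
\dv(G^{-1}\nabla\phi)\ge c|\nabla df|^2-C|\nabla\phi|^2 .
\]
So for large $m$ the bounded function $e^{m\phi}$ satisfies $\dv(G^{-1}\nabla e^{m\phi})\ge c|\nabla df|^2$. The Green function of a uniformly elliptic operator in divergence form is comparable to $|x|^{2-n}$ \cite{lsw}. Hence $\int|x|^{2-n}|\nabla df|^2<\infty$, and
\[
r^{2-n}\int_{|x|<r}|\nabla df|^2\to0\quad\text{as }r\to\infty .
\]
Now $u=df$ is a bounded solution of the differentiated system, which has the form $\dv(W''(u)\nabla u)=0$. By the small energy theorem for such systems \cite[Chapter IV]{giaquinta}, whenever the displayed quantity is small enough we have $|u(x)-u(0)|\le C(|x|/r)^{1/2}$ for $|x|<r/2$. So $df$ is constant, a contradiction. Thus \eqref{EL} has a smooth equivariant solution for every $\epsilon$.

\emph{Step 4: the Jacobian.} Since $|Z|\ge\kappa d_\chi-C$, the function $h_+$ has compact support modulo $\Gamma$. Choose a smooth invariant $w$ such that
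\[
h_+^{n/2}+\varsigma/2\le k(y)e^{w(x,y)}\le h_+^{n/2}+\varsigma ,
\]
with $ke^w$ constant outside a set which is compact modulo $\Gamma$. Step 1 applies to $w$ for small $\epsilon$. As $|\Jac f|=k\prod\lambda_i\le ke^\phi$, it suffices to show that $\psi\le0$ for small $\epsilon$.

Suppose that $\max\psi>0$ along a sequence $\epsilon\to0$, and work at a maximum point. There $\prod\mu_i\ge2^{-n}e^w\ge c$. With \eqref{crude} this gives $\min\mu_i\ge cD^{2-2n}$. By \eqref{Dbound}, $\bar cD^m\to0$ for every $m$.

By \eqref{relations} and \eqref{crude} we have $|z_i|\le CD$, and $\nabla\psi=0$ gives $|\nabla\phi|\le CD^2$. So \eqref{nvec} shows that $|\mathbf n|\le C\bar cD^2$. The first inequality of Lemma \ref{coercive} and the relation $\mathbf a+R^*Y=X$ now give
\begin{align*}
\mathcal Q-2\langle\dv R,Y\rangle&\ge-|\mathbf a|^2-2\langle\mathbf a,R^*Y\rangle-o(1)\\
&=|R^*Y|^2-|X|^2-o(1)=|Z|^2-|X|^2-o(1).
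\end{align*}
So \eqref{maxineq} becomes $(k\prod\alpha_i)^{2/n}\le h+o(1)$. But
\[
k\prod\alpha_i=ke^\phi\prod(1-c_i)\ge(1-o(1))\bigl(h_+^{n/2}+\varsigma/2\bigr),
\]
and $h_+$ is bounded. This contradiction completes the proof.
\end{proof}

\end{document}
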